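\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\G{\mathcal{G}}
\newcommand\ee{\mathrm{e}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\title[The convergence set of the Poincar\'e series]{The convergence set of the Poincar\'e series for the Green function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weighting the Poincar\'e series of a group by the Green function $G(e,x|r)$ of a random walk gives one series for each $r\in(1,R]$, where $R$ is the inverse of the spectral radius. Dussaule, Wang and Yang found a relatively hyperbolic group for which this series diverges at its critical exponent when $r$ is close to $1$ and converges for some larger $r$. They left open whether this change is a phase transition. We show that the sets of convergence parameters occurring in relatively hyperbolic groups are exactly the $F_\sigma$ subsets of $(1,R]$ that do not accumulate at $1$. We also prove that their example has a single transition, at which the series diverges although the parabolic gap fails.
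\end{abstract}

\maketitle

\section{Introduction}

Fix a non-amenable group $\Gamma$ with a finite generating set and write $|x|$ for the word length. Let $\mu$ be a finitely supported symmetric probability measure on $\Gamma$ which is admissible, meaning that its support generates $\Gamma$. The Green function
\[
G(x,y|r)=\sum_{n\ge0}r^n\mu^{*n}(x^{-1}y)
\]
has radius of convergence $R>1$ and is finite at $r=R$, see \cite[Theorem~7.8, Corollary~12.5]{Woess}. For a subgroup $P$ of $\Gamma$, we denote by $\omega_P(r)$ the critical exponent in $s$ of the \textit{Poincar\'e series}
\[
\Theta_P(r,s)=\sum_{x\in P}G(e,x|r)\ee^{-s|x|}.
\]
The object of this paper is the \textit{convergence set}
\[
\mathcal C=\{r\in(1,R]:\Theta_\Gamma(r,\omega_\Gamma(r))<\infty\}.
\]

\medskip
\textbf{Notations.} For non-negative quantities, $f\asymp g$ means that $C^{-1}g\le f\le Cg$ for a constant $C$. The letters $c,C$ stand for positive constants that may change from line to line, and $x_+=\max(x,0)$.

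\medskip
When $\Gamma$ is non-elementary relatively hyperbolic, $\omega_\Gamma(r)$ is the growth rate of the trace of a branching random walk with mean offspring $r$. This was proved in \cite{SWX} for hyperbolic groups and in \cite{DWY1} in general. One says that $\Gamma$ has a \textit{parabolic gap} at $r$ if $\omega_P(r)<\omega_\Gamma(r)$ for every maximal parabolic subgroup $P$. This condition is modeled on that of Dal'bo, Otal and Peign\'e \cite{DOP}, and it forces divergence. The convergence set also has a meaning on the Bowditch boundary: the associated Patterson-Sullivan measure is purely atomic for $r\in\mathcal C$ and has no atoms otherwise \cite[Theorem~6.17]{DWY2}.

Dussaule, Wang and Yang gave the first relatively hyperbolic group with $\mathcal C\neq\emptyset$. In their example there are $1<r_*<r_\sharp<R$ such that the series diverges for $r\le r_*$ and converges at $r_\sharp$ \cite[Theorem~1.1]{DWY2}. They left open whether it converges for all $r>r_*$, which would give a phase transition, and they asked whether the series can diverge without a parabolic gap \cite[Remarks~1.2 and~1.4]{DWY2}. We know of no later result on either question.

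Our main theorem characterizes convergence sets completely.

\begin{thm}[Proposition~\ref{necessary}, Theorem~\ref{realization}]\label{main}
Let $R>1$ and $E\subset(1,R]$. The following are equivalent.
\begin{enumerate}
\item There is a non-elementary relatively hyperbolic group, with a finite generating set and a finitely supported symmetric admissible probability measure, whose Green function has radius of convergence $R$ and whose convergence set is $E$.
\item The set $E$ is a countable union of closed sets, and $1$ is not in its closure.
\end{enumerate}
In \textup{(1)}, one can moreover prescribe the set of parameters with a parabolic gap to be any relatively open subset of $(1,R]$ that is disjoint from $E$ and contains an interval $(1,r_1)$, $r_1>1$.
\end{thm}

\begin{rem}
Thus convergence at one parameter does not imply convergence at larger ones. The convergence set can be a single point, a Cantor set, or the set of rational numbers of an interval. The series can also diverge without a parabolic gap on a whole interval.
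\end{rem}

The groups in Theorem~\ref{main} are built for the purpose. In the example of \cite{DWY2}, and for some simple random walks on right-angled Artin groups, there is exactly one transition. Let $P=\F_{d_1}\times\F_{d_2}$, $d_1>d_2\ge2$, be a product of free groups with its standard generators. We consider two situations.
\begin{itemize}
\item[(a)] $\Gamma=P*\Gamma_1$, where $\Gamma_1$ is any non-trivial finitely generated group, and $\mu=(1-\alpha)\mu_0+\alpha\mu_1$ with $\alpha>0$ small enough. Here $\mu_0$ is a convex combination, with positive coefficients, of simple or lazy simple random walks on the two factors of $P$, and $\mu_1$ is any finitely supported symmetric admissible probability measure on $\Gamma_1$.
\item[(b)] $\Gamma=(\F_{d_1}\times\F_2)*\Z$ with $d_1\ge9$, and $\mu$ is the simple random walk on the standard generators.
\end{itemize}

\begin{thm}\label{sharp}
In both situations, there exists $r_c\in(1,R)$ such that
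\begin{enumerate}
\item for $1<r<r_c$, there is a parabolic gap and $\Theta_\Gamma(r,\omega_\Gamma(r))$ diverges,
\item at $r=r_c$, we have $\omega_P(r)=\omega_\Gamma(r)$ and $\Theta_\Gamma(r,\omega_\Gamma(r))$ diverges,
\item for $r_c<r\le R$, we have $\omega_P(r)=\omega_\Gamma(r)$ and $\Theta_\Gamma(r,\omega_\Gamma(r))$ converges.
\end{enumerate}
\end{thm}

\begin{rem}
The example of \cite{DWY2} is (a) with $\Gamma_1=\Z^d$. There the transition is not at $r_*$: we have $r_*<r_c<r_\sharp$, see Remark~\ref{rstar}. The second assertion is the analogue for Green functions of Peign\'e's divergent Schottky groups without a gap \cite{Peigne}.
\end{rem}

Let us describe the proof of Theorem~\ref{main}. As in \cite{DOP,DWY1,DWY2}, we transfer convergence from a parabolic subgroup $P$ to a free product. There, convergence is decided by comparing a certain function $\Pi(r)$ with $1$, and we arrange for $\Pi$ to be a prescribed lower semicontinuous function.

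The group $P$ is a product of free groups and of diagonal products of lamplighter groups. The latter were introduced by Brieussel \cite{Brieussel}, and developed by Brieussel and Zheng \cite{BZ}, to prescribe the speed of random walks. We choose generators so that moving in a diagonal product costs nothing as long as the displacement is below the difference of the distances travelled in two free factors. This difference has Gaussian fluctuations whose variance depends on $r$. Each of a sequence of widely separated time scales then contributes to $\Pi$ a bump whose position, width and height can be chosen. For a result in a similar spirit in symbolic dynamics, obtained by other methods, see \cite{KQW}.

\medskip
Section~\ref{general} contains the necessary conditions in Theorem~\ref{main} and the criterion for free products. Theorem~\ref{sharp} is proved in Section~\ref{transition}, which is not used afterwards. Section~\ref{diagonal} estimates the word length in diagonal products, and Section~\ref{parabolic} constructs the parabolic subgroups. The proof of Theorem~\ref{main} is completed in Section~\ref{prescribing}.

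\section{General properties of the convergence set}\label{general}

\subsection{Two necessary conditions}
If $L$ bounds the length of the elements in the support of $\mu$, then $\sum_x\mu^{*n}(x)\ee^{-s|x|}\ge\ee^{-sLn}$ for $s\geq 0$. Hence
\begin{equation}\label{positive}
\omega_\Gamma(r)>0\quad\text{for every }r>1.
\end{equation}

\begin{prop}\label{necessary}
If $\Gamma$ is non-elementary relatively hyperbolic, then $\mathcal C$ is a countable union of closed sets and does not accumulate at $1$.
\end{prop}

\begin{proof}
We use two results of \cite{DWY1}. The function $\omega_\Gamma$ is continuous on $[1,R]$ \cite[Theorem~1.1]{DWY1}. A parabolic gap at $r$ implies that $\Theta_\Gamma(r,\omega_\Gamma(r))$ diverges \cite[Lemma~3.7]{DWY1}, see also \cite[Section~7.2]{DWY2}.

By the first result, $\Theta_\Gamma(r,\omega_\Gamma(r))$ is a sum of non-negative continuous functions of $r$. Its sublevel sets are therefore closed, and $\mathcal C$ is a countable union of them.

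Let $P$ be a maximal parabolic subgroup. By ping-pong, $\Gamma$ contains a non-abelian free subgroup whose non-trivial elements are loxodromic. This subgroup acts freely on $P\backslash\Gamma$, so the action of $\Gamma$ on $P\backslash\Gamma$ is non-amenable. By Kesten's criterion, the Markov operator on $\ell^2(P\backslash\Gamma)$ has norm $\varrho<1$, and so $\mu^{*n}(P)\le\varrho^n$. For $1<r<1/\varrho$ we get $\omega_P(r)\le0<\omega_\Gamma(r)$. There are finitely many conjugacy classes of such subgroups $P$, so the parabolic gap holds for all $r$ close to $1$.
\end{proof}

\subsection{Green functions on free products}
It is convenient not to normalize measures. A \textit{weight} is a finitely supported symmetric non-negative function $m$ whose support generates the group. We write $\|m\|$ for its mass and $\rho$ for the norm of the convolution by $m$ on $\ell^2$, and we set
\[
\G_z=\sum_{n\ge0}z^{-n-1}m^{*n},\qquad z\ge\rho.
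\]
If $\mu=(1-\vartheta)\delta_e+\vartheta m/\|m\|$ with $0<\vartheta\le1$, then $G(e,\cdot|r)$ is proportional to $\G_z$, where
\begin{equation}\label{rz}
1-\frac1r=\vartheta\Big(1-\frac z{\|m\|}\Big),
\end{equation}
and $r=R$ corresponds to $z=\rho$. For $z>\rho$, we have $\G_z(x)\le\G_z(e)$ and
\begin{equation}\label{spectral}
\frac1z\le\G_z(e)\le\frac1{z-\rho},\qquad
-\frac{d}{dz}\G_z(e)=\sum_x\G_z(x)^2\le\frac1{(z-\rho)^2}.
\end{equation}

Let $\Gamma=\Gamma_0*\Gamma_1$ be non-amenable and generated by the union of generating sets of the factors. Let $m=m_0+m_1$, where $m_i$ is a weight on $\Gamma_i$. Denote by $\rho_i$ and $\G_{i,z}$ the objects attached to $m_i$, and put $g_i=\G_{i,\rho_i}(e)\in(0,\infty]$. For finite $g\in(0,g_i]$, define $z_i=z_i(g)$ by $\G_{i,z_i}(e)=g$, and let $F(x)=\G_{i,z_i}(x)/g$ for $x\in\Gamma_i$. For $x\ne e$ this is a first passage generating function, so it increases strictly with $g$. We set
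\[
A_i(g,u)=\sum_{x\in\Gamma_i\setminus\{e\}}F(x)u^{|x|},\qquad
B_i(g)=\sum_{x\in\Gamma_i\setminus\{e\}}F(x)^2.
\]
The next lemma is classical, see \cite[Section~9]{Woess}.

\begin{lem}\label{free}
Let $z\ge\rho$ and $g=\G_z(e)$. Then $g\le\min(g_0,g_1)$,
\[
z=z_0(g)+z_1(g)-1/g,\qquad z-\|m_1\|\le z_0(g)\le z,
\]
and $\G_z(x_1\cdots x_k)=gF(x_1)\cdots F(x_k)$ for every word in normal form. Moreover, $g_\Gamma:=\G_\rho(e)$ is the supremum of the $g<\min(g_0,g_1)$ such that $B_0(g)B_1(g)<1$.
\end{lem}

\begin{proof}
Let $U_i=\sum_xm_i(x)\G_z(x)/g\in[0,\|m_i\|]$ be the total weight of the first return loops starting with a step of $m_i$. Then $1/g=z-U_0-U_1$. Collapsing the excursions out of $\Gamma_i$ shows that $\G_z=\G_{i,z-U_{1-i}}$ on $\Gamma_i$, so $z_i=z-U_{1-i}$. The product formula holds because each $x_1\cdots x_j$ is a cut point.

For $z>\rho$, the function $\G_z$ is square summable, which forces $B_0B_1<1$. Thus $g_\Gamma$ is at most the stated supremum. Suppose it is smaller. By \eqref{spectral}, the function $z_0(g)+z_1(g)-1/g$ is then analytic at $g_\Gamma$, with derivative
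\[
\frac{B_0B_1-1}{g^2(1+B_0)(1+B_1)}\neq0.
\]
So $\G_z(e)$ extends analytically through $z=\rho$, contradicting Pringsheim's theorem.
\end{proof}

Fix $r\in(1,R]$, let $g$ be the corresponding value, and assume that $A_1(g,1)<\infty$. In particular $\omega_{\Gamma_1}(r)\le0<\omega_\Gamma(r)$. Let $u=\ee^{-\omega_{\Gamma_0}(r)}$ be the radius of convergence of $A_0(g,\cdot)$. We define
\[
\Pi(r)=A_0(g,u)A_1(g,u)\ \text{ if }u<1,\qquad\Pi(r)=\infty\ \text{ if }u\ge1.
\]

\begin{lem}\label{criterion}
The series $\Theta_\Gamma(r,\omega_\Gamma(r))$ converges if and only if $\Pi(r)<1$. We have $\omega_{\Gamma_0}(r)<\omega_\Gamma(r)$ if and only if $\Pi(r)>1$.
\end{lem}

\begin{proof}
By Lemma~\ref{free}, $\Theta_\Gamma(r,s)$ is proportional to $(1+A_0)(1+A_1)\sum_{k\ge0}(A_0A_1)^k$, evaluated at $u'=\ee^{-s}$. If $\Pi(r)\le1$, this is finite for $u'<u$ and infinite for $u'>u$, and it is finite at $u$ exactly when $\Pi(r)<1$.

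If $\Pi(r)>1$, there is $u'<\min(u,1)$ at which $A_0A_1=1$. This follows from monotone convergence when $u<1$, and from \eqref{positive} when $u\ge1$. Then $u'=\ee^{-\omega_\Gamma(r)}$, and the series diverges there.
\end{proof}

\section{A sharp phase transition}\label{transition}
This section is devoted to Theorem~\ref{sharp}. The point is that $\Pi(r)$ crosses the value $1$ only once, because of a monotonicity property on trees.

\subsection{Cartesian products of free groups}
Let $\mathbf s$ be the indicator function of the $q+1$ standard generators and inverses of a free group, possibly $\Z$. For the weight $\beta\mathbf s$, we have $\rho=2\beta\sqrt q$ and
\begin{equation}\label{tree}
\G_z(x)=\frac{\eta^{|x|+1}}{\beta(1-\eta^2)}\quad\text{when } z=\beta(q\eta+1/\eta),\ 0<\eta\le q^{-1/2},\ \eta<1.
\end{equation}

On $P=\F_{d_1}\times\F_{d_2}$, consider $m_0=\beta_0\delta_e+\beta_1\mathbf s_1+\beta_2\mathbf s_2$ with $\beta_0\ge0$ and $\beta_1,\beta_2>0$. Set
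\[
q_j=2d_j-1,\qquad u_j=q_j^{-1/2},\qquad y_j(u)=q_ju+1/u,\qquad \gamma_j=\frac{\sqrt{q_j}}{\beta_j(q_j-1)}.
\]
Thus $u_1<u_2$. The function
\[
\Lambda(u)=\beta_0+\beta_1y_1(u)+\beta_2y_2(\max(u,u_2))
\]
is an increasing homeomorphism from $[u_1,1]$ to $[\rho_0,\|m_0\|]$. Let
\[
I(u)=\sum_{x\in P}\G_{0,\Lambda(u)}(x)u^{|x|}.
\]

\begin{lem}\label{bitree}
The following holds.
\begin{enumerate}
\item We have $I=\infty$ on $[u_2,1]$. On $[u_1,u_2)$, the function $I$ is continuous and strictly increasing, tends to infinity at $u_2$, and satisfies
$I(u)\le\gamma_2(1+uu_2)/(1-u/u_2)$.
\item For $u\in[u_1,1]$, the series $\sum_x\G_{0,\Lambda(u)}(x)t^{|x|}$ in $t$ has radius of convergence at least $u$, with equality if $u<1$.
\item For $z\ge\rho_0$, we have $\sum_x\G_{0,z}(x)^2\le\gamma_1\gamma_2/4$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p^j_t=\exp(t\beta_j\mathbf s_j)$, the exponential being taken for convolution, and let $Z^j_t(u)=\sum_xp^j_t(x)u^{|x|}$. Then
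\begin{equation}\label{laplace}
\sum_x\G_{0,z}(x)u^{|x|}=\int_0^\infty\ee^{-(z-\beta_0)t}Z^1_t(u)Z^2_t(u)\,dt.
\end{equation}
The identity $\mathbf s_j*u^{|\cdot|}=y_j(u)u^{|\cdot|}-(u^{-1}-u)\delta_e$ gives
\[
\ee^{-t\beta_jy_j(u)}Z^j_t(u)=1-\beta_j(u^{-1}-u)\int_0^t\ee^{-t'\beta_jy_j(u)}p^j_{t'}(e)\,dt'.
\]
On $[u_j,1]$, $y_j$ increases, so this quantity is non-decreasing in $u$. It is at most $1$. By \eqref{tree}, it is at least
\[
\frac{(q_j+1)(q_ju^2-1)}{q_j^2u^2-1},
\]
which is positive for $u>u_j$.

For $u\in[u_1,u_2]$, the integrand defining $I(u)$ is the product of this quantity for $j=1$ and of $\ee^{-2t\beta_2\sqrt{q_2}}Z^2_t(u)$. The second factor is strictly increasing in $u$. By \eqref{tree}, its integral is $\gamma_2(1+uu_2)/(1-u/u_2)$, which is infinite at $u_2$. For $u>u_2$, the integrand is bounded below by a positive constant. This proves~(1).

For $u\le u_2$, we have $p^2_t(e)\le Z^2_t(u)\le Z^2_t(u_2)$, so $Z^2_t(u)$ has exponential growth rate $2\beta_2\sqrt{q_2}$. Thus $\ee^{\beta_0t}Z^1_t(u)Z^2_t(u)$ has growth rate $\Lambda(u)$ for every $u\in(u_1,1]$. Together with \eqref{laplace} and $I(u_1)<\infty$, this gives~(2).

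Finally, let $\lambda_1,\lambda_2$ be independent and distributed according to the spectral measures at $e$ of $\beta_1\mathbf s_1$ and $\beta_2\mathbf s_2$. Put $a_j=2\beta_j\sqrt{q_j}-\lambda_j\geq 0$, so that $\mathbf E[1/a_j]=\gamma_j$. The sum in (3) is at most $\mathbf E[(a_1+a_2)^{-2}]\le\mathbf E[1/(4a_1a_2)]=\gamma_1\gamma_2/4$.
\end{proof}

\subsection{The transition}
\begin{proof}[Proof of Theorem~\ref{sharp}]
Take $\Gamma_0=P$. In case (a), let $m_0=\mu_0$ and $m_1=\epsilon\mu_1$ with $\epsilon=\alpha/(1-\alpha)$. In case (b), let $m$ be the indicator function of the generators and their inverses.

Put $g(u)=\G_{0,\Lambda(u)}(e)$. This function is decreasing, and it is Lipschitz by \eqref{spectral} and Lemma~\ref{bitree}~(3). Define
\[
\Sigma(u)=\frac{A_1(g(u),u)}{g(u)\,(1+A_1(g(u),u))}.
\]
At the point $(g(u),u)$ we have $1+A_0=I(u)/g(u)$, hence
\[
A_0A_1-1=(1+A_1)\big(I(u)\Sigma(u)-1\big).
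\]
We claim that:
\begin{itemize}
\item[(i)] $g_\Gamma=g_0$, and $A_1(g,1)<\infty$ for $g\le g_0$,
\item[(ii)] $\Sigma$ is continuous, positive and increasing on $[u_1,u_2]$,
\item[(iii)] $I(u_1)\Sigma(u_1)<1$.
\end{itemize}

Assume the claim. As $r$ increases to $R$, $z_0$ decreases to $\rho_0$. By Lemma~\ref{free}, $z_0<\|m_0\|$ implies $r>1$. By Lemma~\ref{bitree}, $\Pi(r)=\infty$ as long as $z_0\ge\Lambda(u_2)$. On $[u_1,u_2)$, the function $I\Sigma$ increases strictly from a value less than $1$ to infinity, so it equals $1$ at a unique $u_c\in(u_1,u_2)$. Let $r_c$ be the parameter with $z_0=\Lambda(u_c)$. Then $\Pi(r)-1$ has the sign of $r_c-r$, and Lemma~\ref{criterion} gives the theorem.

We prove the claim in case (a). Let $G_1$ be the Green function of $\mu_1$ and let $\zeta=\epsilon/z_1$. Then $\epsilon g=\zeta G_1(e,e|\zeta)$. Since $g\le g_0<\infty$, for small $\epsilon$ this equation defines $\zeta$ as an analytic function of $\epsilon g$ near $0$, with $\zeta\sim\epsilon g$. Moreover,
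\[
1+A_1(g,u)=\sum_x\frac{G_1(e,x|\zeta)}{G_1(e,e|\zeta)}u^{|x|}.
\]
Hence $A_1(g,1)\le C\epsilon g$ and $B_1\le C\epsilon^2g^2$. Since $B_0\le\gamma_1\gamma_2/(4g^2)$, we get $B_0B_1<1$ for small $\epsilon$. Also $g_1\ge1/\epsilon>g_0$, so Lemma~\ref{free} gives (i).

Next, $\Sigma(u)=\epsilon\mathcal S(\epsilon g(u),u)$, where $\mathcal S$ is analytic near $\{0\}\times[u_1,u_2]$ and $\mathcal S(0,u)=\sum_{x\ne e}\mu_1(x)u^{|x|}$. This polynomial has positive derivative on $[u_1,u_2]$, and $g(u)$ is Lipschitz and independent of $\epsilon$. So (ii) and (iii) hold for small $\epsilon$.

In case (b), \eqref{tree} with $q=1$ gives
\[
g=\frac\eta{1-\eta^2},\qquad A_1=\frac{2\eta u}{1-\eta u},\qquad B_1=\frac{2\eta^2}{1-\eta^2}\le2g^2,\qquad\Sigma=\frac{2u(1-\eta^2)}{1+\eta u}.
\]
Thus $B_0B_1\le\gamma_1\gamma_2/2<1$ and $g_1=\infty$, which gives (i). Since $\eta$ decreases when $u$ increases, (ii) holds. Finally $u_1\le17^{-1/2}<1/4$, so
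\[
I(u_1)\Sigma(u_1)\le2u_1I(u_1)\le\frac{u_1(\sqrt3+u_1)}{1-\sqrt3\,u_1}<0.88.\qedhere
\]
\end{proof}

\begin{rem}\label{rstar}
In \cite{DWY2}, $r_*$ is the parameter beyond which the Poincar\'e series of $P$ converges at $\omega_P(r)$. It corresponds to $u=u_2$. Since $u_c<u_2$, we have $r_*<r_c$.
\end{rem}

\section{Diagonal products of lamplighter groups}\label{diagonal}
We now prepare the proof of Theorem~\ref{main}. The groups of this section are those of \cite{Brieussel}. We need their word length with an error that is uniform in the size of the lamps.

\subsection{The groups}
For $i\ge1$, put
\[
t_i=2^{40^i},\qquad L_i=2\lceil(\log t_i)^2\rceil,
\]
so that $t_{i+1}=t_i^{40}$. Choose as set of \textit{levels} either all the odd or all the even positive integers. For each level $i$, choose an even integer $l_i\in[2,L_i]$.

Let $D_l=\langle a,b\mid a^2,b^2,(ab)^l\rangle$ be the dihedral group, and let $H_i=D_{l_i}\wr\Z/t_i^{400}\Z$. We mark three elements of $H_i$: the shift $\tau$, the element $\mathsf a$ that multiplies the lamp at $0$ by $a$, and the element $\mathsf b$ that multiplies the lamp at $-t_i$ by $b$. Let $M$ be the subgroup of $\prod_iH_i$ generated by the three diagonal elements, still called $\tau,\mathsf a,\mathsf b$.

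The group $\mathsf A=\langle\mathsf a,\mathsf b\rangle$ has order $4$. Let $\pi_{\mathsf A}$ be the uniform measure on it. We endow $M$ with the generating set $S_M=\mathsf A\{\tau^{-1},e,\tau\}\mathsf A$ and with the measure
\[
\mu_M=\pi_{\mathsf A}*\big(\tfrac14\delta_{\tau^{-1}}+\tfrac12\delta_e+\tfrac14\delta_\tau\big)*\pi_{\mathsf A}.
\]

A word in $S_M$ describes the path of a cursor in $\Z$, with switches made along the way. At level $i$, sites are read modulo $t_i^{400}$, and the lamp $x$ is multiplied by $a$ when $\mathsf a$ is used at $x$, and by $b$ when $\mathsf b$ is used at $x+t_i$. The \textit{parities} of the word are the numbers modulo $2$ of switches of each kind at each site of $\Z$.

If the cursor visits at most $t_i$ sites, then no lamp of $H_i$ receives both letters. The image of the word in $H_i$ is then determined by its endpoint and its parities, and whether it is trivial does not depend on $l_i$. In particular, a ball of given radius in $M$ depends only on finitely many $l_i$.

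\subsection{The word length along the random walk}
Let $Y_n$ be the random walk driven by $\mu_M$, and let $\mathcal R_n$ be the number of sites visited by its cursor up to time $n$. In this section, constants and the meaning of ``large'' do not depend on the sequence $(l_i)$.

\begin{lem}\label{length}
Let $i$ be a large level, $k=t_i$ and $l=l_i$.
\begin{enumerate}
\item If $\mathcal R_n\le k$, then $|Y_n|\le3\mathcal R_n+4\sqrt k$.
\item If $k^9\le n\le k^{400}$, then with probability at least $1-\ee^{-\sqrt k}$,
\[
\big||Y_n|-l\mathcal R_n\big|\le4\mathcal R_n+k^4.
\]
\end{enumerate}
\end{lem}

\begin{proof}
\textit{Correcting the lower levels.} Suppose that a word $\mathsf w$ has the same endpoint and parities as the random word defining $Y_n$, and the same image at all levels $j\ge i$. We claim that $|Y_n|\le|\mathsf w|+4\sqrt k$.

At a level $j<i$, all lamps of $\mathsf w^{-1}Y_n$ lie in $[D_{l_j},D_{l_j}]=\langle(ab)^2\rangle$. Consider the element
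\[
\tau^x(\mathsf a\tau^{t_j}\mathsf b\tau^{-t_j})^2\tau^{-x}.
\]
At level $j$, it multiplies the lamp $x$ by $(ab)^2$. It is trivial at all higher levels, and its lamps at lower levels lie in the commutator subgroups. So we can correct the levels $j<i$ in decreasing order. Level $j$ has $t_j^{400}$ lamps and costs at most $3t_j^{800}$. The total is at most $4t_{i-2}^{800}=4\sqrt k$, as claimed.

\medskip
\textit{Upper bounds.} If $\mathcal R_n\le k$, go to the left end of the visited interval, sweep it once while setting the parities, and go to the endpoint. This word is correct at all levels $j\ge i$, which proves~(1).

For (2), we may assume that $\mathcal R_n\le k^{300}$, since by Hoeffding's inequality this fails with probability at most $\ee^{-k}$. The lamps of level $i$ that are involved can then be indexed by $\Z$, and they determine the parities.

Sweep the visited interval $l/2+1$ times from left to right, returning without switching. In each sweep, every lamp can be multiplied by a subword of $ab$, independently of the other lamps, subject to the relevant site being in the interval. Every element of $D_l$ is a subword of $(ab)^{l/2+1}$. So we obtain a word of length at most $(l+4)\mathcal R_n$ that stays in the interval and has the correct endpoint, level $i$ and parities. It is also correct at the higher levels, because $\mathcal R_n\le t_{i+2}$. The upper bound in (2) follows from the claim.

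\medskip
\textit{Lower bound.} Call a site $x\ge0$ \textit{good} if, between its first visits to $x+k$ and to $x+k^2$, the cursor goes at least $\sqrt k$ times from $x+k$ to $x-k$. By the gambler's ruin estimate, $x$ is bad with probability at most $2k^{-1/2}$. By the strong Markov property, these events are independent along each residue class modulo $k^2$.

Let $N_p$ be the number of bad sites in $[0,pk^2)$. Jensen's inequality, applied to the average over residue classes, gives $\mathbf E[\exp(N_p/k^2)]\le\exp(4pk^{-1/2})$. Hence
\[
\mathbf P\big(N_p\ge k^{-1/4}pk^2\big)\le\exp(-pk^{-1/4}/2).
\]
We sum over $p\ge k$ and argue symmetrically on the negative half-line. Outside an event of probability at most $\exp(-k^{2/3})$, there are then at least $(1-k^{-1/4})\mathcal R_n-k^3$ sites $x$ such that $[x-k,x+k]$ is crossed at least $\sqrt k$ times before time $n$.

Condition on the path of the cursor. The lamps of level $i$ are then independent. The law of the lamp $x'$ is an alternating convolution of the uniform measures on $\langle a\rangle$ and $\langle b\rangle$, with one new factor for each passage between $x'$ and $x'+k$. Such a convolution is described by a simple random walk on the edges of the Cayley graph of $D_l$, which is a cycle of length $2l$. Since $l\le L_i$, after $\sqrt k$ passages the lamp has length exactly $l$ with probability at least $1/(4l)$.

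Consequently, outside an event of probability at most $2n\,\ee^{-k/(4l)}$, each site $x$ as above has a lamp $x'\in(x-k,x]$ of length $l$. Any word representing $Y_n$ then makes at least $l-1$ passages between $x'$ and $x'+k$ in $\Z/k^{400}\Z$. If one of these goes the long way around, the word has length at least $k^{400}-k\ge l\mathcal R_n$. Otherwise, the word crosses the edge $[x,x+1]$ at least $l-1$ times, for each such $x$. A generator crosses at most one edge, so in both cases
\[
|Y_n|\ge(l-1)\big((1-k^{-1/4})\mathcal R_n-k^3\big)\ge(l-2)\mathcal R_n-k^4.\qedhere
\]
\end{proof}

Let $\overline\Phi(x)$ be the probability that a standard Gaussian variable exceeds $x$, and set
\[
Q_n(\sigma)=\mathbf E\bigg[\overline\Phi\bigg(\frac{2|Y_n|}{\sigma\sqrt n}\bigg)\bigg].
\]

\begin{prop}\label{plateau}
Uniformly for $\sigma$ in a compact subset of $(0,\infty)$ and for large levels $i$,
\begin{enumerate}
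\item $Q_n(\sigma)\ge c$ if $t_i\le n\le t_i^2$,
\item $Q_n(\sigma)\asymp l_i\exp(-\sqrt2\pi l_i/\sigma)$ if $t_i^9\le n\le t_i^{400}$.
\end{enumerate}
\end{prop}

\begin{proof}
The event $\mathcal R_n\le\sqrt n$ has probability bounded below, by the invariance principle. So (1) follows from Lemma~\ref{length}~(1).

Let $\mathcal R$ be the length of the range of a standard Brownian motion up to time $1$, whose law goes back to \cite{Feller}. The quantity $\mathbf E[(x-\mathcal R)_+]$ is the integral, over the starting point, of the probability of staying in $[0,x]$. The eigenfunction expansion gives
\[
\mathbf E[(x-\mathcal R)_+]=\sum_{j\ \mathrm{odd}}\frac{8x}{\pi^2j^2}\,\ee^{-\pi^2j^2/(2x^2)}.
\]
Differentiating, we get $\mathbf P(\mathcal R\le x)\asymp(1+x^{-2})\ee^{-\pi^2/(2x^2)}$. We now use the identity $\int_0^\infty\ee^{-x^2/2-\theta^2/(2x^2)}dx=\sqrt{\pi/2}\,\ee^{-\theta}$ and its derivative in $\theta$. They give, for $\theta>0$,
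\begin{equation}\label{brownian}
\mathbf E[\overline\Phi(\theta\mathcal R)]=\int_0^\infty\mathbf P(\mathcal R\le x/\theta)\frac{\ee^{-x^2/2}}{\sqrt{2\pi}}\,dx\asymp(1+\theta)\ee^{-\pi\theta}.
\end{equation}

Write $k=t_i$ and $l=l_i$. The steps of the cursor are bounded and have variance $1/2$. By the Koml\'os--Major--Tusn\'ady theorem \cite{KMT}, the cursor can be coupled with a Brownian motion so that their maximal distance up to time $n$ exceeds $C\log n+x$ with probability at most $C\ee^{-cx}$. Thus $|\mathcal R_n-\sqrt{n/2}\,\mathcal R|\le k$ outside an event of probability at most $\ee^{-ck}$. With Lemma~\ref{length}~(2) and $\sqrt n\ge k^{9/2}$, we obtain
\[
\frac{\sqrt2(l-4)_+}\sigma\mathcal R-\frac C{\sqrt k}\le\frac{2|Y_n|}{\sigma\sqrt n}\le\frac{\sqrt2(l+4)}\sigma\mathcal R+\frac C{\sqrt k}
\]
outside an event of probability at most $2\ee^{-\sqrt k}$.

A shift by $Ck^{-1/2}$ changes $\overline\Phi(x)$ by a bounded factor if $0\le x\le\sqrt k$, while $\overline\Phi$ is $O(\ee^{-ck})$ beyond that range. So (2) follows from \eqref{brownian}. The additive errors are negligible because $l\le L_i=O((\log k)^2)$.
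\end{proof}

\section{A family of parabolic subgroups}\label{parabolic}
We now construct groups $P$ for which the Poincar\'e series at the critical exponent is a sum of terms governed by Proposition~\ref{plateau}. Throughout, $v\in[4/5,1]$ and $y=3v+1/v\in[3,4]$. The variable $u$ of Section~\ref{general} will be $v^2$.

\subsection{The building block}
Let $\F$ be the free group of rank $2$, and let $K=\F\times\F\times M$. We take as generators of $K$ all triples $(x,x',x'')$ such that
\[
\text{either}\quad|x|\le1,\ |x'|\le1,\ x''=e,\qquad\text{or}\quad|x|\le2,\ x'=e,\ x''\in S_M.
\]
The products of $n$ generators, $j$ of them of the second kind, are the triples with $|x|\le n+j$, $|x'|\le n-j$ and $|x''|\le j$. Taking $j=n-|x'|$ shows that
\begin{equation}\label{ridge}
|(x,x',x'')|=\max\bigg(\bigg\lceil\frac{|x|+|x'|}2\bigg\rceil,\ |x'|+|x''|\bigg).
\end{equation}

We use three probability measures on $\F\times\F$:
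\[
\lambda_0=\frac{\mathbf s\otimes\delta_e+\delta_e\otimes\mathbf s}8,\qquad
\lambda_p=\frac{(p\delta_e+\mathbf s)\otimes(p\delta_e+\mathbf s)}{(p+4)^2}\quad(p=1,10).
\]
To them we attach the functions
\[
\Lambda_0=\frac y4,\quad\sigma_0=1,\qquad
\Lambda_p=\Big(\frac{p+y}{p+4}\Big)^2,\quad\sigma_p^2=\frac{2(py+12)}{(p+y)^2}\quad(p=1,10).
\]
Let $(X_n,X_n',Y_n)$ be the random walk on $K$ driven by $\lambda_p\otimes\mu_M$, with $p\in\{0,1,10\}$, and set
\[
\phi_n(v)=\Lambda_p(v)^{-n}\,\mathbf E\big[v^{2|(X_n,X'_n,Y_n)|}\big].
\]

\begin{lem}\label{block}
We have $\phi_n\le1$. For every $\bar v<1$, uniformly in $v\in[4/5,\bar v]$, in $n\ge1$ and in the group $M$,
\[
\phi_n(v)+\ee^{-n^{1/6}}\asymp Q_n(\sigma_p(v))+\ee^{-n^{1/6}}.
\]
\end{lem}

\begin{proof}
Fix a geodesic ray from $e$ in the tree $\F$. Let $j(x)$ be the length of the common prefix of $x$ and this ray, and let $\mathfrak b(x)=|x|-2j(x)$ be the Busemann function. It increases by $1$ along three of the edges at each vertex and decreases by $1$ along the fourth. Put $W_n=\mathfrak b(X_n)-\mathfrak b(X_n')$ and
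\[
\ell_n=\max\big(\mathfrak b(X_n)+\mathfrak b(X'_n),\,2\mathfrak b(X'_n)+2|Y_n|\big)=\mathfrak b(X_n)+\mathfrak b(X_n')+(2|Y_n|-W_n)_+.
\]
By \eqref{ridge},
\[
\ell_n\le2|(X_n,X_n',Y_n)|\le\ell_n+2j(X_n)+4j(X_n')+1.
\]
Given their lengths, $X_n$ and $X_n'$ are independent and uniform on spheres, and the proportion of a sphere on which $j\ge j_0$ is at most $3^{-j_0}$. Since $3v^4\ge3(4/5)^4>1$, the conditional expectation of $v^{-2j(X_n)-4j(X_n')}$ is bounded. Therefore
\[
\phi_n(v)\le\Lambda_p(v)^{-n}\mathbf E[v^{\ell_n}]\le C\phi_n(v).
\]

The pair $(\mathfrak b(X_n),\mathfrak b(X_n'))$ is a random walk on $\Z^2$, and $\mathbf E[v^{\mathfrak b(X_n)+\mathfrak b(X_n')}]=\Lambda_p(v)^n$. Let $\mathbf P_v$ be the law obtained by tilting with this weight. Then
\[
\Lambda_p(v)^{-n}\mathbf E[v^{\ell_n}]=\mathbf E_v\big[v^{(2|Y_n|-W_n)_+}\big]\le1.
\]
Under $\mathbf P_v$, the law of $Y_n$ is unchanged, and $W_n$ is an independent sum of $n$ i.i.d.\ bounded symmetric variables. For $p=0$ these variables equal $\pm1$. For $p=1,10$, each is the difference of two independent variables taking the values $1,0,-1$ with probabilities proportional to $3v,p,1/v$. In all cases their variance is $\sigma_p^2$.

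For $x\ge0$, we have
\[
\mathbf P_v(W_n\ge x)\le\mathbf E_v[v^{(x-W_n)_+}]\le\mathbf P_v(W_n\ge x-n^{1/4})+\bar v^{\,n^{1/4}}.
\]
By Cram\'er's theorem \cite[Chapter~VIII]{Petrov}, for large $n$ and $|x|\le n^{3/5}$ we have $\mathbf P_v(W_n\ge x)\asymp\overline\Phi(x/(\sigma_p\sqrt n))$. This is uniform in $v$, because the increments are bounded and their variance is bounded below. In this range, shifting $x$ by $n^{1/4}$ changes the right-hand side by a bounded factor. For $x>n^{3/5}$, both probabilities above and the Gaussian tail are $O(\ee^{-cn^{1/5}})$, by Hoeffding's inequality. It remains to take $x=2|Y_n|$ and to integrate.
\end{proof}

\subsection{The product of four blocks}
Let $P=K_0\times K_1\times K_2\times K_3$ be a product of four blocks, generated by the union of their generating sets. Its word length is the sum of the four lengths. The blocks and their measures $\nu_s$ are chosen as follows, each $\mu_M$ referring to the diagonal product in that block.
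\begin{itemize}
\item The block $K_0$ has odd levels, with $l_i=L_i$, and $\nu_0=\lambda_0\otimes\mu_M$.
\item For $s=1,2,3$, the block $K_s$ has even levels, with parameters $l_{i,s}$, and
\[
\nu_1=\lambda_1\otimes\mu_M,\qquad\nu_2=\lambda_{10}\otimes\mu_M,\qquad\nu_3=\tfrac12(\delta_e+\lambda_0\otimes\mu_M).
\]
\end{itemize}
The role of $K_0$ is to make the times associated with odd levels negligible. At an even level, $K_1$ and $K_2$ will set the position and the width of a bump, and $K_3$ its height.

The parameter $\xi=(l_{i,s})$ ranges over a product $\Xi$ of finite sets, which is compact for the product topology. We call an even level $i$ \textit{idle} if $l_{i,s}=L_i$ for $s=1,2,3$.

For an odd integer $h$, let $\mu_P=(\nu_0\otimes\nu_1\otimes\nu_2\otimes\nu_3)^{*h}$. It is symmetric and finitely supported. It is admissible, since each $\nu_s$ is admissible and $\nu_1,\nu_2,\nu_3$ charge the identity. Define
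\[
\Lambda(v)=\Big(\Lambda_0\Lambda_1\Lambda_{10}\frac{1+\Lambda_0}2\Big)^h,\qquad
\varphi_n(\xi,v)=\Lambda(v)^{-n}\sum_{x\in P}\mu_P^{*n}(x)v^{2|x|}.
\]
The function $\Lambda$ is strictly increasing, does not depend on $\xi$, and satisfies $\Lambda(1)=1$. Each $\varphi_n$ depends on finitely many coordinates of $\xi$, so it is continuous in $(\xi,v)$. We group these terms by setting
\[
J_i(\xi,v)=\sum_{n\,:\,t_i^{10}\le hn<t_{i+1}^{10}}\varphi_n(\xi,v).
\]
Finally, let $\psi_1,\psi_2,\psi_3$ be the values of $\sqrt2\pi/\sigma_p$ for $p=1,10,0$, that is,
\[
\psi_1(y)=\pi\frac{1+y}{\sqrt{y+12}},\qquad\psi_2(y)=\pi\frac{10+y}{\sqrt{10y+12}},\qquad\psi_3=\sqrt2\pi.
\]

\begin{prop}\label{windows}
We have $\varphi_n\le1$. Fix $h$ and $\bar v<1$. There are numbers $\mathcal M_i$, independent of $\xi$ and $v$, such that the following holds for large $i$, uniformly in $\xi\in\Xi$ and $v\in[4/5,\bar v]$.
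\begin{enumerate}
\item If $i$ is even, then $t_i\le\mathcal M_i\le t_i^{400}$ and
\[
J_i(\xi,v)\asymp\mathcal M_i\prod_{s=1}^3l_{i,s}\,\ee^{-l_{i,s}\psi_s(y)}.
\]
\item If $i$ is odd or idle, then $J_i(\xi,v)\le1/t_i$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\varphi_n=\prod_{s=0}^3\phi^{(s)}_{hn}$. For $s\le2$, $\phi^{(s)}_n$ is the function $\phi_n$ of the block $K_s$. For $s=3$, it is the average of $\phi_{n'}$ for the block $K_3$, where $n'$ is binomial with parameters $n$ and $y/(4+y)\geq 3/7$. All four factors are at most $1$.

Let $i$ be even and $t_i^{10}\le n<t_{i+1}^{10}=t_i^{400}$. Lemma~\ref{block} and Proposition~\ref{plateau}~(2) give
\[
\phi_n^{(s)}\asymp l_{i,s}\ee^{-l_{i,s}\psi_s},\qquad s=1,2,3.
\]
The additive errors are negligible, because the right-hand side is at least $\exp(-C(\log t_i)^2)$. For $s=3$ we also used that $n'\ge n/4\ge t_i^9$ outside an event of probability at most $\ee^{-cn}$.

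Let $\mathcal M_i$ be the sum of $Q_{hn}(1)$ for the block $K_0$, over the range of $n$ defining $J_i$. The interval $[t_i^{10},t_{i+1}^{10})$ contains $[t_{i+1},t_{i+1}^2]$, and $i+1$ is a level of $K_0$. So Proposition~\ref{plateau}~(1) gives $\mathcal M_i\ge t_i$. Since $\sigma_0=1$ for all $v$, Lemma~\ref{block} shows that the sum of $\phi^{(0)}_{hn}(v)$ over the same range is comparable to $\mathcal M_i$. This proves~(1).

If $i$ is idle, (1) gives $J_i\le Ct_i^{400}\ee^{-cL_i}$. If $i$ is odd, the same bound follows from Lemma~\ref{block} and Proposition~\ref{plateau}~(2) applied to $K_0$. Since $L_i\ge2(\log t_i)^2$, this proves~(2).
\end{proof}

Let $\G_{0,z}$ and $\rho_0$ be attached to the weight $m_0=\mu_P$. Since $\varphi_n\le1$, we have $\rho_0\le\Lambda(4/5)$. Moreover,
\begin{equation}\label{series}
\sum_{x\in P}\G_{0,z}(x)v^{2|x|}=\frac1z\sum_{n\ge0}\varphi_n(\xi,v)\Big(\frac{\Lambda(v)}z\Big)^n.
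\end{equation}
For $v<1$, Proposition~\ref{windows}~(1) shows that $\limsup_n\varphi_n^{1/n}=1$. Hence, for $v\in(4/5,1)$ and $z=\Lambda(v)$, the series $\sum_x\G_{0,z}(x)u^{|x|}$ has radius of convergence exactly $v^2$. For $z\ge1$, its radius of convergence is at least $1$.

\section{Prescribing the convergence set}\label{prescribing}
The following result, together with Proposition~\ref{necessary}, proves Theorem~\ref{main}.

\begin{thm}\label{realization}
Let $1<r_1\le R$. Let $U\subset(1,R]$ be relatively open and contain $(1,r_1)$, and let $E\subset(1,R]\setminus U$ be a countable union of closed sets. There exist a group $\Gamma=P*\Z/N\Z$, a finite generating set and a finitely supported symmetric admissible probability measure, whose Green function has radius of convergence $R$, such that for $r\in(1,R]$,
\begin{enumerate}
\item $\Theta_\Gamma(r,\omega_\Gamma(r))$ converges if and only if $r\in E$,
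\item $\omega_P(r)<\omega_\Gamma(r)$ if and only if $r\in U$.
\end{enumerate}
\end{thm}

The group $\Gamma$ is non-elementary and hyperbolic relative to $P$. We first fix all the data except $\xi$, and then choose $\xi$.

\subsection{The free product}
Choose the odd integer $h$ so large that
\[
w:=\Lambda(9/10)<\min\big(r_1-1,\,1/(4R)\big),
\]
and fix $w'\in(\Lambda(4/5),w)$. Note that $\rho_0<w'$. Let $\Gamma_0=P$ and $m_0=\mu_P$. Let $\Gamma_1=\Z/N\Z$ be generated by $\pm1$, and let $m_1$ be the constant function $w/N$ on $\Gamma_1$.

We have $\G_{1,z}=\delta_e/z+w/(Nz(z-w))$, so $g_1=\infty$ and $F$ takes a constant value $\eta\in(0,1)$ on $\Gamma_1\setminus\{e\}$. A direct computation gives
\begin{equation}\label{cyclic}
z_1=\frac1{g(1-\eta)},\qquad wg=\frac1{1-\eta}-\frac1{1+(N-1)\eta},\qquad B_1=(N-1)\eta^2.
\end{equation}
Moreover $\eta u\le A_1(g,u)\le2\eta/(1-u)$ for $0<u<1$, and $A_1(g,1)<\infty$. The next lemma shows that this factor contributes little to $\Pi$, and that it keeps $z_0$ in the range where Section~\ref{parabolic} applies.

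\begin{lem}\label{cutoff}
For large $N$ and every $\xi\in\Xi$, we have $\rho\le4w$ and $B_0(g_\Gamma)B_1(g_\Gamma)=1$. For every $g\le g_\Gamma$, we have $z_0(g)>w'$ and $\eta\le CN^{-1/2}$, where $C$ depends neither on $N$ nor on $\xi$.
\end{lem}

\begin{proof}
By \eqref{spectral}, $1/g\le z_0\le1/g+w$. If $wg\le1/2$, then \eqref{cyclic} gives $(N-1)\eta\le1$.

If $wg>1/2$, then $z_0\le3w<1$, so $F(x)\ge\mu_P(x)$ for $x\in P\setminus\{e\}$. Taking for $x$ a generator of a free factor of $K_0$, we get $B_0\ge c$, uniformly in $\xi$. For $g\le g_\Gamma$ we have $B_0B_1\le1$, so $\eta\le CN^{-1/2}$ in both cases.

It follows from \eqref{cyclic} that $z_0\ge1/g\ge w(1-\eta)>w'$ for large $N$. In particular $g_\Gamma<g_0$, and Lemma~\ref{free} gives $B_0B_1=1$ at $g_\Gamma$.

Finally, take $g=1/(2w)$, which is less than $1/\rho_0\le g_0$. Then $2w\le z_0\le3w$, so $1+B_0\le4$ by \eqref{spectral}. Also $B_1\le1/(N-1)$. Thus $g\le g_\Gamma$ for $N\ge5$, and
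\[
\rho\le z_0+\frac\eta{g(1-\eta)}\le3w+\frac{2w}{N-2}\le4w.\qedhere
\]
\end{proof}

Since $\rho<1/R$, the number $\vartheta=(1-1/R)/(1-\rho/(1+w))$ lies in $(0,1)$. We endow $\Gamma$ with the measure
\[
\mu=(1-\vartheta)\delta_e+\vartheta\frac{m_0+m_1}{1+w}.
\]
By \eqref{rz}, its Green function has radius of convergence $R$.

The quantities $z,g,z_0,\eta$ are now functions of $(\xi,r)\in\Xi\times[1,R]$, and they are continuous. Indeed, $\mu_P^{*n}(e)$ is locally constant in $\xi$ and at most $\Lambda(4/5)^n$. So $\G_{0,z}(e)$ and its derivative in $z$ are continuous in $(\xi,z)$ for $z>\Lambda(4/5)$. Then $g_\Gamma$ is determined by $B_0B_1=1$, which gives $\rho$ and $\vartheta$, and $g$ is determined by $z=z_0(g)+z_1(g)-1/g$ and $g\le g_\Gamma$. Both equations are continuous in $\xi$ and strictly monotone in the unknown.

The function $z_0$ is strictly decreasing in $r$, and it is at least $1$ at $r=1$ by Lemma~\ref{free}. When $z_0<1$, define $v=v_\xi(r)\in(4/5,1)$ by $\Lambda(v)=z_0$. We write $\Pi_\xi$ for the function $\Pi$ of Lemma~\ref{criterion}. By \eqref{series} and the discussion following it, $\Pi_\xi(r)=\infty$ if $z_0\ge1$, and otherwise
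\begin{equation}\label{Pi}
\Pi_\xi(r)=A_1(g,v^2)\bigg(\frac1{gz_0}\sum_{n\ge0}\varphi_n(\xi,v)-1\bigg).
\end{equation}
By \eqref{spectral}, $1\le gz_0\le w'/(w'-\Lambda(4/5))$.

We now fix $N$. Let $\xi^0$ be the parameter all of whose levels are idle. For $r\ge r_1$, \eqref{rz} gives $z_0\le z\le(1+w)/r_1<1$. So $v_\xi(r)\le v_1$ for some $v_1<1$ independent of $\xi$ and $N$. By Proposition~\ref{windows}~(2), $\sum_n\varphi_n(\xi^0,v)$ is bounded on $[4/5,v_1]$. By Lemma~\ref{cutoff}, we can choose $N$ so that
\begin{equation}\label{small}
\Pi_{\xi^0}\le1/4\quad\text{on }[r_1,R].
\end{equation}

Next we deal with the parameters close to $1$. When $z_0<1$ we have $g>1$, so $\eta$ is bounded below, now that $N$ is fixed. Also $\varphi_n(\xi,v)\ge v^{Cn}$, since $\mu_P$ has bounded jumps. By \eqref{Pi}, there is $v_2\in(v_1,1)$ such that $\Pi_\xi(r)>1$ whenever $v_\xi(r)\ge v_2$.

Choose $r_-\in(1,r_1)$ and $\bar v<1$ with $v_2<v_{\xi^0}(r_-)<\bar v$. Let $\Xi'$ be the set of $\xi$ that agree with $\xi^0$ up to a fixed level, taken so large that $v_2<v_\xi(r_-)<\bar v$ on $\Xi'$. Then
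\begin{equation}\label{nearone}
\Pi_\xi>1\quad\text{on }(1,r_-],\text{ for every }\xi\in\Xi'.
\end{equation}

Put $X=[r_-,R]$. On the compact set $\Xi'\times X$, we have $v\le\bar v$, and the factor $A_1/(gz_0)$ in \eqref{Pi} is continuous and positive. In particular, $\Pi_\xi(r)$ is lower semicontinuous on $\Xi'\times X$. We call $\xi\in\Xi'$ \textit{finite} if all but finitely many of its levels are idle. For such $\xi$, the function $\Pi_\xi$ is finite and continuous on $X$, by Proposition~\ref{windows}~(2).

\subsection{The choice of the parameters}
We first show that finitely many levels suffice to fill a definite proportion of any prescribed deficit.

\begin{lem}\label{filling}
There is $c_0>0$ with the following property. Let $\xi\in\Xi'$ be finite, let $d:X\to(0,\infty)$ be continuous, and let $i_0\ge1$. There is a finite $\xi'\in\Xi'$, equal to $\xi$ below the level $i_0$, such that
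\[
c_0d\le\Pi_{\xi'}-\Pi_\xi\le d/2\quad\text{on }X.
\]
\end{lem}

\begin{proof}
In this proof, implicit constants do not depend on $\xi$, $d$ or $i_0$. On $[3,4]$ we have $\psi_1'>0$, and the function
\[
\varkappa(y)=-\frac{\psi_2'(y)}{\psi_1'(y)}=\frac{76-10y}{y+23}\Big(\frac{y+12}{10y+12}\Big)^{3/2}
\]
is positive with negative derivative. Set $\Psi_{y'}=\varkappa(y')\psi_1+\psi_2$. Its derivative at $y$ is $\psi_1'(y)(\varkappa(y')-\varkappa(y))$, so
\begin{equation}\label{quadratic}
\Psi_{y'}(y)-\Psi_{y'}(y')\asymp(y-y')^2\qquad(y,y'\in[3,4]).
\end{equation}

The map $r\mapsto y=3v_\xi(r)+1/v_\xi(r)$ is a homeomorphism from $X$ onto an interval $\mathcal Y$, and we view $d$ as a function on $\mathcal Y$. Let $\mathcal Y_n$ be a maximal $n^{-1/2}$-separated subset of $\mathcal Y$. The function $d$ is positive and uniformly continuous. So \eqref{quadratic} shows that, for $n$ large enough,
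\begin{equation}\label{bumps}
\sum_{y'\in\mathcal Y_n}d(y')\exp\big(-n(\Psi_{y'}(y)-\Psi_{y'}(y'))\big)\asymp d(y)\qquad(y\in\mathcal Y).
\end{equation}
Fix such an $n$, and let $\varepsilon>0$ be a constant to be chosen.

Let $i_1\ge i_0$ be large. We assign distinct even levels $i=i(y')\ge i_1$ to the points $y'\in\mathcal Y_n$, and obtain $\xi'$ by modifying $\xi$ at these levels only. We take for $l_{i,1}$ and $l_{i,2}$ positive even integers within distance $2$ of $n\varkappa(y')$ and $n$ respectively. We then choose $l_{i,3}$ such that
\[
\mathcal M_i\,l_{i,1}l_{i,2}l_{i,3}\,\ee^{-\sqrt2\pi l_{i,3}}\asymp\varepsilon\,d(y')\,\ee^{n\Psi_{y'}(y')}.
\]
This is possible when $i_1$ is large. Indeed, as $i\to\infty$, the left-hand side tends to infinity for $l_{i,3}=2$ and to $0$ for $l_{i,3}=L_i$, and it changes by a bounded factor when $l_{i,3}$ increases by $2$. By Proposition~\ref{windows}~(1), the sum of the $J_{i(y')}(\xi',v)$ is comparable to $\varepsilon$ times the left-hand side of \eqref{bumps}, for all $v\in[4/5,\bar v]$.

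Now let $i_1\to\infty$. Then $\xi'\to\xi$, so $v_{\xi'}\to v_\xi$ uniformly on $X$. Since $n$ is fixed, the modified levels contribute to \eqref{Pi} an amount comparable to $\varepsilon d$ for large $i_1$.

The sum of the remaining terms of \eqref{Pi} converges uniformly to $\Pi_\xi$. To see this, note that each term is continuous in $(\xi,r)$, and that beyond a fixed level every unmodified $J_i$ is at most $1/t_i$, as is every $J_i(\xi,\cdot)$. Hence $\Pi_{\xi'}-\Pi_\xi\asymp\varepsilon d$ for large $i_1$. We conclude by taking $\varepsilon$ small enough in terms of the implicit constants.
\end{proof}

\begin{prop}\label{lsc}
Let $T:X\to(0,\infty]$ be lower semicontinuous, with $T>\Pi_{\xi^0}$. There exists $\xi\in\Xi'$ such that $\Pi_\xi=T$ on $X$.
\end{prop}

\begin{proof}
Since $X$ is compact, there are continuous functions $\Pi_{\xi^0}<T_1<T_2<\cdots$ converging pointwise to $T$. We construct finite parameters $\xi^n$ with $\Pi_{\xi^n}<T_n$, together with increasing levels $i_n$, starting from $\xi^1=\xi^0$ and $i_1=1$.

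Given $\xi^n$, we apply Lemma~\ref{filling} repeatedly, modifying only levels at least $i_n$. Each time, we take for $d$ the difference between $T_{n+1}$ and the current function $\Pi$. This difference stays positive and is multiplied by at most $1-c_0$. After finitely many steps, we reach a finite $\xi^{n+1}$ with
\[
T_n<\Pi_{\xi^{n+1}}<T_{n+1}.
\]
By lower semicontinuity and compactness of $X$, there is $i_{n+1}>i_n$ such that $\Pi_{\xi'}>T_n$ for every $\xi'\in\Xi'$ that agrees with $\xi^{n+1}$ below the level $i_{n+1}$.

The sequence $\xi^n$ converges to some $\xi\in\Xi'$, and $\xi$ agrees with $\xi^{n+1}$ below the level $i_{n+1}$ for every $n$. Thus $\Pi_\xi\ge T$. Lower semicontinuity gives $\Pi_\xi\le\liminf_n\Pi_{\xi^n}\le T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{realization}]
Write $E=\bigcup_{n\ge1}E_n$, where each $E_n\subset[r_1,R]$ is compact. Define $T$ on $X$ by
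\[
T=\infty\ \text{ on }X\cap U,\qquad T=1-\sum_{n\ge1}2^{-n-1}\mathbf 1_{E_n}\ \text{ on }X\setminus U.
\]
This function is lower semicontinuous. It is at least $1/2$, and it is infinite on $[r_-,r_1)$, so $T>\Pi_{\xi^0}$ by \eqref{small}.

Let $\xi$ be given by Proposition~\ref{lsc}. Taking \eqref{nearone} into account, we have $\Pi_\xi(r)<1$ exactly for $r\in E$, and $\Pi_\xi(r)>1$ exactly for $r\in U$. The theorem follows from Lemma~\ref{criterion}.
\end{proof}

Our construction uses infinitely many levels, and hence infinitely many relations. It leaves the following problem open.

\begin{quest}
Which sets are convergence sets of finitely presented relatively hyperbolic groups?
\end{quest}

\end{document}
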